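\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Fair Dynamic Auctions without Priors:\\ Full Surplus Extraction and the Price of Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller who auctions one indivisible good per round and owes each of several groups of buyers a minimum discounted share of the goods. Values may be correlated over time, provided that they mix, and the seller does not know their distribution. We give one explicit mechanism that meets every share on every sample path, never charges a buyer more than their bid, and makes bidding truthful in every equilibrium. If each group consists of at least two independent and identically distributed buyers, the revenue of this mechanism equals the largest \emph{welfare} of any fair allocation, up to a loss of order $\sqrt{\ell\Gamma\log\Gamma}$. Here $\Gamma$ is the discounted number of rounds and $\ell$ is the memory of the value process. This order is optimal, even for a seller who knows the distribution. We then extend the mechanism to values that are correlated across buyers. Finally, we determine the limiting price of fairness exactly: a guarantee to a group of two or more creates no information rent, whereas a guarantee to a single buyer does.
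\end{abstract}

\section{Introduction}

Many auctions are held again and again among the same participants, and many of them carry distributional requirements. A public agency may have to award a fixed fraction of its contracts to small firms, and a platform may promise part of its inventory to a class of advertisers. Such a promise ties the rounds together. A bid today changes what each group is still owed, and therefore changes the terms that the bidder faces tomorrow.

\citet{FJU} formulated this problem and derived a recursive mechanism for it, built from subsidies, entry fees and participation bonuses. Their seller knows all value distributions, and values are independent across buyers and rounds. Under discounting the recursion has exponentially many states, and their approximation schemes relax the shares. They close with two questions. What can be done when values are dependent across rounds or buyers? And what is the price of fairness?

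In this paper, we answer both questions for long-lived markets, and we show that the seller does not need a prior. Suppose that each group has at least two buyers, and that the long-run distribution of values is independent across buyers and identical within groups. Over time, values may follow any mixing process. Theorem~\ref{thm:main} gives a mechanism that meets the shares on every path, is ex post individually rational, and is exactly incentive compatible. It takes linear time per round, for any number of groups. Its revenue is asymptotically the entire welfare of the best fair allocation, which no fair mechanism with voluntary participation can exceed. To our knowledge, prior-free full surplus extraction from fully rational and patient buyers, under ex post individual rationality, is new even with independent rounds and no fairness constraint.

There are three obstacles. First, a patient buyer will manipulate whatever the seller learns. We charge each buyer the rent that a peer's bid from another round would have earned in their place. The buyer's expected net gain in a future round is then zero whatever the state of the mechanism, for all priors at once. Second, with serial correlation a bid is informative about the buyer's next values. We let bids affect the state only after a delay, and a very rare posted-price lottery outweighs the incentive that remains.

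The third obstacle is a conflict between fairness and individual rationality. Fees must be paid out of earlier gains, so a buyer can run out of funds. The usual remedy is to stop serving that buyer. This is impossible when a whole group has run out and is still owed goods, and giving the goods away would reward buyers for running out. We let two members of each group insure each other, in such a way that one of them can pay on \emph{every} sequence of bids.

We next show that the loss is optimal, including its logarithmic factor, for any fixed number of groups (Theorem~\ref{thm:lower}). When values are correlated across buyers, one sample per round restores the guarantee. Without samples, giving up one buyer per group suffices, and some constant loss can be unavoidable (Theorem~\ref{thm:corr}). We conclude with a formula for the limiting price of fairness, for groups of all sizes (Theorem~\ref{thm:price}).

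\subsection{Related Work}

\paragraph{Fair Auctions} \citet{PV} show that subsidies are the optimal way to meet a share in a static auction, and \citet{FJU} study many rounds and groups. The latter allow distributions that change over time and treat every horizon. We assume a fixed long-run distribution, and our revenue bound is informative for long horizons. Our seller also commits to a rule that depends on past bids, and not only on past allocations.

\paragraph{Ex Post Participation} Optimal dynamic auctions under ex post individual rationality are studied by \citet{PPPR}, \citet{ADH} and \citet{MPTZ}, all with known distributions. We borrow from this work the use of accounts, of deferred rebates, and of continuation utilities that do not depend on the history. The closest revenue guarantee is that of \citet{BMP}. For a buyer with independent values from a known distribution, they approach the full surplus with a loss that is optimal up to polylogarithmic factors.

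\paragraph{Unknown Distributions} Pricing one buyer from the bids of others is a classical idea \citep{Segal}. \citet{GK} use another buyer's bid to set an entry fee in a static auction, and our fee is a dynamic version of theirs. \citet{KN} learn personal reserve prices from other buyers' bids, with the static optimal revenue as benchmark. For adversarial values, \citet{BSW} obtain a constant fraction of the second-highest total value. \citet{CWWZ} extract the full surplus from buyers who run mean-based learning algorithms instead of best responding.

\paragraph{Long-Run Constraints} \citet{YAZ} and \citet{DGJ} maximize welfare under long-run constraints with strategic agents and unknown distributions. Both obtain approximate truthfulness, the former for identical agents without money and the latter for impatient agents. Like \citet{DGJ}, we use delayed updates and random prices. \citet{ET} use statistical tests to approach efficiency with independent Markov types whose law is known. Our subsidies follow the drift-plus-penalty method \citep{Neely}, our queue bound is the cup-game argument of \citet{DS}, and dominating a small influence by a rare strict incentive is an idea of \citet{NST}.

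\section{Model}

A seller faces $N$ buyers, divided into $L$ groups, for $T$ rounds. Group $g$ has $n_g$ members, and $g(i)$ is the group of buyer $i$. Round $t$ has weight $w_t=\delta^{t-1}$, where $\delta\in(0,1]$, and $\Gamma=\sum_{t=1}^T w_t$. Buyer $i$'s value for the good of round $t$ is $v_i^t\in V$, where $0\in V\subseteq[0,1]$. The profiles $v^1,\dots,v^T$ form an exogenous stochastic process.

\paragraph{Timeline of the auction:} In round $t$, each buyer learns their own value and submits a bid $b_i^t\in V$. The seller, who is committed to a possibly randomized rule, chooses $x_i^t\in\{0,1\}$ with $\sum_i x_i^t\le1$ and payments $p_i^t\in\mathbb R$. Buyers may observe any part of the past, but nobody observes the future.

\paragraph{Utility functions:} Buyer $i$ obtains $\sum_t w_t(v_i^tx_i^t-p_i^t)$. The revenue is $\sum_{t,i} w_tp_i^t$ and the welfare is $\sum_{t,i} w_tv_i^tx_i^t$. In particular, buyers are as patient as the seller.

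\paragraph{The fairness constraint:} We are given shares $\alpha_g\ge0$ with $\sum_g\alpha_g\le1$. A mechanism is \emph{fair} if, for every sequence of bids and every outcome of its coins,
\begin{equation}\label{eq:fair}
\sum_{t=1}^T w_t\sum_{i\in g}x_i^t\ \ge\ \alpha_g\Gamma\qquad\text{for every group } g.
\end{equation}
This is the ex post form of the constraint of \citet{FJU}.

\paragraph{Incentives and participation:} We use the following two requirements.

\begin{definition}
A mechanism is \emph{periodic ex post incentive compatible} (EPIC) if the following holds in every round, given any past and current values, any past bids and coins, and any current bids of the others. If everyone is truthful in later rounds, then a truthful bid maximizes the buyer's expected utility.
\end{definition}

\begin{definition}
A mechanism is \emph{ex post individually rational} (IR) if $p_i^t\le b_i^tx_i^t$ for all $i$ and $t$, for every sequence of bids and every outcome of its coins.
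\end{definition}

Thus a truthful buyer never loses money in any round. Our impossibility results assume less than EPIC, namely that truthful bidding is a Bayes--Nash equilibrium. We call such mechanisms \emph{Bayesian truthful}.

\begin{assumption}\label{as:mix}
There are a distribution $\pi$ on $V^N$, an integer $\ell\ge1$ and a number $\eta\ge0$ with the following property. For all $t\ge0$ and $s\ge t+\ell$, the law of $v^s$ given any possible $v^1,\dots,v^t$ is within total variation distance $\eta$ of $\pi$. Moreover, either $\eta=0$, or the points of $V$ are at least $\Delta\in(0,1]$ apart and $\eta<\Delta^2/(12N\Gamma^3)$.
\end{assumption}

\begin{assumption}\label{as:sym}
The distribution $\pi$ is invariant under permutations of the buyers within a group.
\end{assumption}

Independent and identically distributed rounds have $\ell=1$ and $\eta=0$, and then values may be continuous. A finite Markov chain with mixing time $\tau$ and any initial state satisfies Assumption~\ref{as:mix} with $\ell=O(\tau\log(N\Gamma/\Delta))$. The process need not be Markov, and no regularity condition is imposed. We use throughout that $3\eta\Gamma\le1$ and $\eta\le1/N$.

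\section{The Static Case}

Our benchmark is a one-round problem without incentives. Let $W(\alpha)$ be the largest expected welfare under $\pi$ of a randomized allocation rule that gives the good to each group $g$ with probability at least $\alpha_g$. For a vector of subsidies $\lambda\ge0$, write
\[
h(\lambda,v)=\max_i\,\bigl(v_i+\lambda_{g(i)}\bigr).
\]

\begin{proposition}\label{prop:static}
We have
\begin{equation}\label{eq:dual}
W(\alpha)=\min_{\lambda\ge0}\ \bigl\{\E_\pi h(\lambda,v)-\lambda\cdot\alpha\bigr\},
\end{equation}
and the minimum is attained in $[0,1]^L$. Under Assumption~\ref{as:mix}, any allocation that satisfies \eqref{eq:fair}, even just in expectation, has expected welfare at most $\Gamma W(\alpha)+\ell+1$.
\end{proposition}

Revenue cannot exceed welfare when buyers have nonnegative expected utility, so the same bound applies to revenue. Note that the subsidies in \eqref{eq:dual} are added to values, and not to virtual values.

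\section{The Dynamic Case}\label{sec:dyn}

We now describe the mechanism for the case where $n_g\ge2$ for all $g$. Its parameters are
\begin{gather*}
\rho=17\sqrt{\ell/\Gamma},\qquad a_g=\alpha_g+\rho,\qquad K=\sqrt{\ell\Gamma}/L,\qquad \kappa=\Gamma^{-2},\\
\Lambda=\ln(N\Gamma),\qquad \beta(n)=16\sqrt{\ell\Gamma\Lambda/n}+40\ell\Lambda .
\end{gather*}
We assume that $\sum_g a_g\le1$, which implies $\Gamma\ge289L^2\ell$. Each buyer $i$ is assigned a fixed \emph{peer} $j(i)\ne i$ in the same group. Each group $g$ has two fixed \emph{delegates} $d_g\neq d_g'$ among its members.

\paragraph{Queues and the schedule:} What a group is owed is tracked by a queue that starts at zero and is updated in round $t$ by
\begin{equation}\label{eq:queue}
Q_g\leftarrow\bigl(Q_g+w_t(a_g-\one\{g\text{ is served}\})\bigr)^+ .
\end{equation}
We also fix a \emph{schedule} $\sigma$ that does not depend on bids. To define it, run a separate copy of \eqref{eq:queue} with an extra group $0$ of rate $a_0=1-\sum_{g\ge1} a_g$. Always serve a longest queue, and let $\sigma(t)$ be the group served in round $t$.

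\paragraph{Blocks and accounts:} Rounds are divided into consecutive blocks of length $2\ell$, numbered from $1$. Blocks with smaller numbers are empty. For a round $t$, let $t'$ be the round of the same block with $|t-t'|=\ell$. Each block is in one of three modes. Blocks in the first two modes, and their rounds, are called \emph{live}.

In a live round the mechanism names at most one \emph{provisional winner}, and gives each buyer a threshold $z_i^t$ and a fee $f_i^t$. The buyer's \emph{credit} is
\[
c_i^t=(b_i^t-z_i^t)^+-f_i^t\in[-1,1].
\]
At the end of a block, the amounts $w_tc_i^t$ are added to an account $A_i$ if the block is in auction mode, and to an account $S_i$ if it is in set-aside mode. Both accounts start at zero.

\paragraph{(I) Auction mode:} In block $k$, the subsidies are $\lambda=Q/K$, where $Q$ is the vector of queues at the end of block $k-2$. The provisional winner maximizes $b_i^t+\lambda_{g(i)}$, with ties broken by index, and their group is the one served in \eqref{eq:queue}. We set
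\begin{equation}\label{eq:fee}
z_i^t=\Bigl(\max_{j\ne i}\bigl(b_j^t+\lambda_{g(j)}\bigr)-\lambda_{g(i)}\Bigr)^+,
\qquad
f_i^t=\bigl(b_{j(i)}^{t'}-z_i^t\bigr)^+ .
\end{equation}

\paragraph{(II) Set-aside mode:} If $\sigma(t)=g\ge1$, the provisional winner is a delegate of $g$. Their threshold is $0$, and their fee is the other delegate's bid in round $t$. Every buyer who is not the provisional winner has threshold $\infty$ and fee $0$.

Call a delegate $i$ of group $g$ \emph{steady through block $k$} if there is one number $\mu\in[0,1]$ such that
\[
\Bigl|\sum_{t\le u:\ \sigma(t)=g}w_t(b_i^t-\mu)\Bigr|\le\beta(1)
\qquad\text{for every round $u$ up to the end of block $k$.}
\]
The sum runs over rounds of both live modes. The delegate who wins in block $k$ is chosen by the first of these rules that applies.
\begin{enumerate}[label=(\alph*),nosep]
\item If $d_g$ is not steady through block $k-2$, choose $d_g'$.
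\item If $d_g'$ is not steady through block $k-2$, choose $d_g$.
\item If $S_{d_g}<-4\beta(1)$ held at the end of some block up to $k-2$, choose $d_g'$.
\item Otherwise choose $d_g$.
\end{enumerate}

\paragraph{(III) Closed mode:} Bids are ignored. The good goes to $d_{\sigma(t)}$ for free, or to nobody if $\sigma(t)=0$. The fewer than $2\ell$ rounds after the last complete block are also closed.

\paragraph{Allocation and change of mode:} After the bids of a live round are in, the seller tosses a coin. With probability $1-\kappa$, the provisional winner receives the good and pays their bid. With probability $\kappa$ there is a \emph{lottery}: a uniformly random buyer is offered a uniformly random price in $[0,1]$, and buys if their bid is at least that price. Queues and accounts are updated in the same way in both cases.

Block $k$ is closed if a lottery took place in an earlier block, and this is announced. Otherwise, it is in set-aside mode if $A_i<-\beta(n_{g(i)})$ held for some $i$ at the end of some block up to $k-2$. Otherwise it is in auction mode.

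\paragraph{Rebates:} In round $T$, buyer $i$ receives a rebate of present value
\begin{equation}\label{eq:rebate}
R_i=(1-\kappa)(A_i+S_i)+\beta(n_{g(i)})+4\ell+\one\{i\text{ is a delegate}\}\bigl(4\beta(1)+4\ell+\Gamma I_i\bigr).
\end{equation}
Here $I_i=1$ if the \emph{other} delegate of $i$'s group is not steady through the last live block, and $I_i=0$ otherwise.

\medskip
The mechanism uses nothing about the value process except $\ell$. It takes $O(N)$ arithmetic operations per round on average, since steadiness is checked by maintaining an interval of admissible $\mu$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:mix} and~\ref{as:sym} hold, $\pi$ is a product distribution, $n_g\ge2$ for all $g$, and $\sum_g\alpha_g\le1-17L\sqrt{\ell/\Gamma}$. Then the mechanism has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is fair.
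\item It is ex post IR.
\item It is EPIC. Moreover, in every perfect Bayesian equilibrium, all bids in live rounds are truthful.
\item Under truthful bidding, its expected revenue is at least
\[
\Gamma W(\alpha)-O\Bigl(\sqrt{LN\ell\Gamma\ln(N\Gamma)}+N\ell\ln(N\Gamma)\Bigr),
\]
where the implied constant is absolute.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Three comments may help in reading it.
\begin{itemize}[leftmargin=*]
\item A winner pays their bid and is credited the excess over their threshold, so each auction is in effect a second-price auction with subsidies. The fee takes back the expected rent. A buyer can influence future subsidies and modes, but has almost nothing to gain from doing so, and nothing at all when $\eta=0$.
\item Set-aside mode is rarely reached, but it must work on every path. If both delegates bid steadily, the one with the higher average cannot run out of funds. If one of them is unsteady, the other receives $\Gamma$, which covers any fee. This insurance is cheap because it is rarely triggered, and it is safe because its recipient cannot trigger it.
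\item The condition on the shares holds for large $\Gamma$ whenever $\sum_g\alpha_g<1$. If $\sum_g\alpha_g=1$, the constraint \eqref{eq:fair} can be infeasible because goods are indivisible. One can then apply the theorem to the shares $(1-L\rho)\alpha_g$.
\end{itemize}

\subsection{Could an informed seller lose less?}

One might suspect that the loss in Theorem~\ref{thm:main} is the cost of learning, or of enforcing the shares on every path. In the worst case, a loss of this order is already forced by individual rationality.

\begin{theorem}\label{thm:lower}
Let $\delta=1$ and $N\ge2$, let $\ell$ divide $T$, and suppose that $M:=T/(2N\ell)\ge192$. There is a value process with independent and identically distributed buyers, satisfying Assumption~\ref{as:mix} with $\eta=0$, on which every Bayesian truthful and ex post IR mechanism has expected revenue at most
\[
T\,W(0)-\tfrac1{512}\sqrt{N\ell T\ln M}.
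\]
The mechanism may know the process and need not be fair. For this process, $W(\alpha)=W(0)$ whenever $\alpha_g\le n_g/N$ for all $g$.
\end{theorem}

For fixed $L$ and large $T\ge(N\ell)^2$, the two theorems show that the optimal worst-case loss is $\Theta(\sqrt{N\ell T\log T})$, with or without knowledge of the prior.

\section{Extension to Correlated Buyers}

When $\pi$ is not a product, a peer's bid from another round no longer has the right joint distribution with the threshold. Only the fee in \eqref{eq:fee} needs repair. A seller with data can compute it from a sample. A seller without data can keep one buyer of each group out of the auction, and use that buyer's current bid.

\begin{theorem}\label{thm:corr}
Make the assumptions of Theorem~\ref{thm:main}, except that $\pi$ need not be a product.
\begin{enumerate}[label=(\roman*)]
\item If the seller can draw one independent sample from $\pi$ per round, there is a mechanism with all the properties in Theorem~\ref{thm:main}.
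\item Without samples, the same holds with $W(\alpha)$ replaced by $W^-(\alpha)$, the benchmark for the market with one buyer removed from each group. Moreover, $W^-(\alpha)\ge(1-1/\min_g n_g)\,W(\alpha)$.
\item Without samples, $W(\alpha)$ cannot be approached in general. For one group of two buyers, $\delta=1$ and independent rounds, there are two symmetric distributions such that any ex post IR mechanism that is Bayesian truthful for both has revenue at most $T\,W(0)-T/36$ on one of them.
\end{enumerate}
\end{theorem}

By part (ii), one additional buyer per group is asymptotically worth at least as much as full knowledge of the prior, however strongly the buyers are correlated.

\section{The Price of Fairness}

We now allow groups of any size and let the seller know the prior. Let $\mathrm{OPT}(\alpha)$ be the supremum of the expected revenue over fair, Bayesian truthful and ex post IR mechanisms.

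\begin{theorem}\label{thm:price}
Fix a finite set $V$ and shares with $\sum_g\alpha_g<1$. Let the buyers' values follow independent, irreducible and aperiodic Markov chains on $V$, with a common transition matrix and stationary mean $m_g$ in group $g$. Then, as $\Gamma\to\infty$,
\begin{equation}\label{eq:limit}
\frac{\mathrm{OPT}(\alpha)}{\Gamma}\ \longrightarrow\ W(\alpha)-\sum_{g:\,n_g=1}\alpha_gm_g ,
\end{equation}
and the limit is attained by EPIC mechanisms. Along any sequence of such Bayesian truthful mechanisms that attains it, a buyer who is alone in group $g$ has expected utility $(\alpha_gm_g+o(1))\Gamma$, and every other buyer has expected utility $o(\Gamma)$.
\end{theorem}

Per unit of discounted time, fairness therefore costs the seller
\[
\bigl(W(0)-W(\alpha)\bigr)+\sum_{g:\,n_g=1}\alpha_gm_g .
\]
The first term is lost welfare, and the second is a transfer. A lone buyer can always bid zero and collect their share for free, so the share acts as a property right. With two members in the group, the seller can turn to the other one. A share guarantee then delivers goods to the group, but an optimizing seller leaves it no surplus. The theorem also shows that the condition $n_g\ge2$ in Theorem~\ref{thm:main} cannot be dropped.

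\section{Conclusion and Future Directions}

In a long-lived market, a seller can meet group shares exactly and collect almost all of the fair surplus. This requires neither a prior, nor independence over time, nor payments above bids. It does rely on commitment, on a known bound for the memory of the process, and on rebates from the seller.

Several questions remain. Our upper and lower bounds differ by a factor of $\sqrt L$. Exact truthfulness with $\eta>0$ uses a finite set of values, and we do not treat distributions that drift over time. It would also be interesting to find the best fraction of $W(\alpha)$ that can be guaranteed under unknown correlation between buyers.

\appendix
\section{Proofs}

We repeatedly use the following fact. If a function takes values in an interval of length one, then its means under two laws differ by at most their total variation distance. This applies to $h(\lambda,\cdot)$, whose values lie in $[\max_g\lambda_g,\max_g\lambda_g+1]$.

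\subsection{Proof of Proposition \ref{prop:static}}

The achievable vectors of welfare and group shares form a compact convex set. The minimax theorem therefore gives \eqref{eq:dual} with an infimum. Suppose that $c=\max_g\lambda_g-1>0$. Raising every coordinate below $c$ to $c$ leaves $h$ unchanged and does not increase the objective. Subtracting $c$ from all coordinates then changes the objective by $-c(1-\sum_g\alpha_g)\le0$. So we may restrict $\lambda$ to $[0,1]^L$, where the minimum is attained.

Let $\lambda$ be a minimizer. In every round, $\sum_i(v_i^t+\lambda_{g(i)})x_i^t\le h(\lambda,v^t)$. The mean of the right side exceeds $\E_\pi h(\lambda,v)$ by at most $\eta$ if $t\ge\ell$, and by at most $1$ otherwise. Multiplying by $w_t$, summing, and using \eqref{eq:fair} bounds the expected welfare by $\Gamma W(\alpha)+\eta\Gamma+\ell$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

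The \emph{state} of a live block consists of its mode, its subsidies and its chosen delegates. Two features of the mechanism are used throughout. The state of block $k$ is determined by blocks $1,\dots,k-2$. Whether a block is live depends only on the lottery coins. We write $\omega_k\le2\ell$ for the total weight of block $k$.

\subsubsection{Fairness}

\begin{lemma}\label{lem:queue}
Let $J$ queues, with nonnegative rates summing to at most one, start at zero and follow \eqref{eq:queue}. Suppose that each round serves one queue, whose length before the update is within $D\ge0$ of the longest. Then no queue ever exceeds $(D+2)J$. Consequently, in any interval of rounds of total weight $w$, queue $g$ is served in rounds of total weight at least $a_gw-(D+2)J$.
\end{lemma}

\begin{proof}
We show by induction on time that any $s$ queues have total length at most
\[
C_s=s(D+2)(J-s+1).
\]
Fix a set of $s$ queues with total length $X$ before a round. This total grows by at most $1$ in the round. Let $g$ be the queue served.

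If $Q_g<1$, then all queues are shorter than $D+1$, so the new total is at most $s(D+1)+1\le C_s$. If $Q_g\ge1$ and $g$ is in the set, then no truncation occurs and the total does not grow. If $g$ is outside the set, then $Q_g\ge X/s-D$, and the induction hypothesis gives $X(s+1)/s\le C_{s+1}+D$. Hence $X+1\le s(D+2)(J-s)+D+1\le C_s$.

For the last claim, note that over any interval $Q_g$ grows by at least $a_gw$ minus the weight served.
\end{proof}

The rounds in auction mode form an initial interval. In such a round, bids lie in $[0,1]$, so the winning group's subsidy is within $1$ of the largest. Each queue has moved by at most $4\ell$ since the subsidies were set. Thus Lemma~\ref{lem:queue} applies with $J=L$ and $D=K+8\ell$.

The remaining rounds form an interval in which the provisional winner, or the free recipient, belongs to group $\sigma(t)$. Here the lemma applies to the schedule, with $J=L+1$ and $D=0$. Finally, all lotteries occur in a single block, so they divert weight at most $2\ell$. Group $g$ therefore falls short of $a_g\Gamma$ by at most
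\[
(K+8\ell+2)L+2(L+1)+2\ell\ \le\ \sqrt{\ell\Gamma}+16\ell L\ \le\ 17\sqrt{\ell\Gamma}=\rho\Gamma .
\]
This proves (i).

\subsubsection{Individual rationality}

Apart from the rebate, only a buyer who receives the good pays, and never more than their bid. It remains to show that $R_i\ge0$ on every path.

If $k$ is the last block in auction mode, then $A_i\ge-\beta(n_{g(i)})$ at the end of block $k-2$. So the final balance satisfies $A_i\ge-\beta(n_{g(i)})-4\ell$. Buyers who are not delegates have $S_i=0$, and delegates always have $S_i\ge-\Gamma$. By \eqref{eq:rebate}, the following lemma proves (ii).

\begin{lemma}\label{lem:insure}
For every sequence of bids, if $i$ is a delegate and $I_i=0$, then $S_i\ge-4\beta(1)-4\ell$.
\end{lemma}

\begin{proof}
Write $d=d_g$, $d'=d_g'$ and $\beta=\beta(1)$. Note that a delegate who is steady through a block is steady through all earlier ones.

Suppose that $I_d=0$. Then rule (b) never applies, so $d$ is chosen only by rule (d). If $k$ is the last block in which this happens, then $S_d\ge-4\beta$ at the end of block $k-2$. Two more blocks cost at most $4\ell$.

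Now suppose that $I_{d'}=0$. Then rule (a) never applies. So $d'$ is chosen in a set-aside block $k$ exactly when $d'$ is steady through block $k-2$ and $S_d$ has fallen below $-4\beta$ by then. These blocks form an interval. If it is empty, then $S_{d'}=0$. Otherwise let $k$ be its last block.

Both delegates are steady through block $k-2$, say with numbers $\mu$ and $\mu'$. Hence every interval $H$ of rounds that ends by the end of block $k-2$ satisfies
\begin{equation}\label{eq:steady}
\Bigl|\sum_{t\in H:\ \sigma(t)=g}w_t\bigl(b_d^t-b_{d'}^t-(\mu-\mu')\bigr)\Bigr|\le4\beta .
\end{equation}
Let $H$ run from the start of set-aside mode to the end of the first block after which $S_d<-4\beta$. Delegate $d$ was chosen throughout $H$, with credits $b_d^t-b_{d'}^t$. So \eqref{eq:steady} forces $\mu<\mu'$.

Next let $H$ consist of the blocks up to $k-2$ in which $d'$ was chosen. The credits of $d'$ there are $b_{d'}^t-b_d^t$. By \eqref{eq:steady} and $\mu<\mu'$, their weighted sum is at least $-4\beta$. The last two blocks cost at most $4\ell$.
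\end{proof}

\subsubsection{Incentives}

\begin{lemma}\label{lem:fee}
Let $k\ge2$. Condition on all values, bids and coins through block $k-2$, and on block $k$ being live. Suppose that the bids in block $k$ are truthful. Then every buyer $i$ and round $t$ of this block satisfy $|\E c_i^t|\le3\eta$. In auction mode, also $\E|c_i^t|\le4/n_{g(i)}+3\eta$.
\end{lemma}

\begin{proof}
The conditioning fixes the state. The law of $v^t$ is within $\eta$ of $\pi$. Applying Assumption~\ref{as:mix} once more, at the earlier of $t$ and $t'$, shows that the law of $(v^t,v^{t'})$ is within $2\eta$ of $\pi\otimes\pi$.

In auction mode, the threshold is a fixed function $z_i(v_{-i}^t)$. Let $r_i=\E_\pi(v_i-z_i(v_{-i}))^+$. The mean of $(v_i^t-z_i^t)^+$ is within $\eta$ of $r_i$. Under $\pi\otimes\pi$, the vector $(v_{j(i)}^{t'},v_{-i}^t)$ has law $\pi$, because $\pi$ is a product with equal marginals within groups. So the mean of $f_i^t$ is within $2\eta$ of $r_i$. At most one buyer exceeds their threshold, so symmetry gives $r_i\le1/n_{g(i)}$. Both claims follow.

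In set-aside mode, a credit is either zero or the difference between the values of two members of a group. These values have the same mean under $\pi$, so $|\E c_i^t|\le2\eta$.
\end{proof}

We assign the part $(1-\kappa)w_tc_i^t$ of the rebate to round $t$. Suppose that buyer $i$ has value $v$ and bids $b$ in a live round $t$. Let $y\in\{0,1\}$ indicate whether $i$ is the provisional winner. If $y=1$ then $b\ge z_i^t$, and if $y=0$ then $b\le z_i^t$. Therefore
\[
y(v-b)+(b-z_i^t)^+=y(v-z_i^t)\le(v-z_i^t)^+,
\]
with equality when $b=v$. If selected in a lottery, the buyer expects $\int_0^b(v-p)\,dp=v^2/2-(v-b)^2/2$. Averaged over the coins of the round, the contribution of round $t$ to their utility is thus
\begin{equation}\label{eq:stage}
w_t\Bigl[(1-\kappa)\bigl(y(v-z_i^t)-f_i^t\bigr)+\frac{\kappa}{2N}\bigl(v^2-(v-b)^2\bigr)\Bigr].
\end{equation}
For a truthful bid this equals $w_t[(1-\kappa)c_i^t+\kappa v^2/(2N)]$.

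Fix any history up to a live round $t$ of block $k$, together with all current values and the current bids of the others. Let everyone be truthful after round $t$. We compare the bid $v$ with a bid $b\ne v$, using the same future values and coins in both cases.
\begin{itemize}[leftmargin=*,nosep]
\item The set of live rounds, the utility from closed rounds, and $I_i$ are the same in both cases. Indeed, $I_i$ depends only on the coins and on another buyer's bids.
\item The states of all blocks up to $k+1$ are the same. Given the state, $i$'s thresholds and fees depend only on other buyers' bids. So $z_i^t$ and $f_i^t$ are the same, and so are the contributions of all other rounds in these blocks.
\item In round $t$, by \eqref{eq:stage}, the truthful bid is better by at least $w_t\kappa(v-b)^2/(2N)$.
\item In a live round $s$ of a block after $k+1$, the term $\kappa(v_i^s)^2/(2N)$ is the same. By Lemma~\ref{lem:fee}, the expected credit is within $3\eta$ of zero in both cases.
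\end{itemize}
Since $\sum_{s>t}w_s\le w_t\Gamma$, the truthful bid is better in expectation by at least
\[
w_t\Bigl(\frac{(v-b)^2}{2N\Gamma^2}-6\eta\Gamma\Bigr).
\]
This is strictly positive under either alternative of Assumption~\ref{as:mix}. Bids in closed rounds have no effect, so the mechanism is EPIC.

Now take any perfect Bayesian equilibrium, and suppose that all bids in live rounds after $t$ are truthful at all histories. The strict inequality above holds for every history and all current bids of the others. So in a live round $t$, the truthful bid is the unique best response, whatever the buyer believes about these. Backward induction from $T$ proves (iii).

\subsubsection{Revenue}

Assume truthful bidding. In the \emph{ideal run}, all complete blocks are in auction mode. The actual run has the same provisional winners and accounts as long as it stays in auction mode.

\begin{lemma}\label{lem:welfare}
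In the ideal run, the expected weighted sum of the provisional winners' values is at least $\Gamma W(\alpha)-O(L\sqrt{\ell\Gamma})$.
\end{lemma}

\begin{proof}
Let $e^t\in\{0,1\}^L$ indicate the group served in round $t$. Let $\lambda^t$ be the subsidies and $Q^t$ the queues after the round. We have $\|a-e^t\|_1\le2$, $\|a-e^t\|_2^2\le2$ and $\|Q^{t-1}-K\lambda^t\|_\infty\le4\ell$. Hence
\[
\tfrac12\|Q^t\|_2^2-\tfrac12\|Q^{t-1}\|_2^2\le w_t\,Q^{t-1}\cdot(a-e^t)+w_t^2\le w_t\bigl(K\lambda^t\cdot(a-e^t)+9\ell\bigr).
\]
Summing gives $\sum_tw_t\lambda^t\cdot(e^t-a)\le9\ell\Gamma/K=9L\sqrt{\ell\Gamma}$.

The provisional winner's value equals
\[
\bigl(h(\lambda^t,v^t)-\lambda^t\cdot a\bigr)-\lambda^t\cdot(e^t-a).
\]
In the first block $\lambda^t=0$, so the first term is nonnegative. In a block $k\ge2$, its mean given blocks $1,\dots,k-2$ is at least $W(a)-\eta$, by \eqref{eq:dual}. These blocks have total weight at least $\Gamma-4\ell$. Finally, $W(a)\ge W(\alpha)-L\rho$, because the minimum in \eqref{eq:dual} is attained in $[0,1]^L$. Since $L\rho\Gamma=17L\sqrt{\ell\Gamma}$, the lemma follows.
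\end{proof}

\begin{lemma}\label{lem:conc}
Let $Y_k$ be determined by the end of block $k$, with $|Y_k|\le\omega_k$. Suppose that for $k\ge2$, given the history through block $k-2$, we have $|\E Y_k|\le3\eta\omega_k$ and $\E Y_k^2\le7\omega_k^2/n$. Then with probability at least $1-4/(N\Gamma)$, all partial sums of the $Y_k$ have absolute value at most $\beta(n)-2\ell$.
\end{lemma}

\begin{proof}
We use the inequality of \citet{Freedman}. If martingale differences are bounded in absolute value by $c$, and their conditional variances sum to at most $\nu$, then some partial sum reaches $x$ in absolute value with probability at most $2\exp(-x^2/(2(\nu+cx)))$.

Center each $Y_k$ with $k\ge2$ by its conditional mean. The even terms and the odd terms each form a martingale difference sequence with $c=4\ell$ and $\nu=14\ell\Gamma/n$. Take $x=8\sqrt{\ell\Gamma\Lambda/n}+16\ell\Lambda$. Then $x^2\ge4\nu\Lambda$ and $x^2\ge16\ell\Lambda x$, so each sequence reaches $x$ with probability at most $2e^{-\Lambda}$. If neither does, all partial sums of the $Y_k$ are at most $2x+2\ell+3\eta\Gamma\le\beta(n)-2\ell$ in absolute value.
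\end{proof}

Apply Lemma~\ref{lem:conc} to $Y_k=\sum_{t\in\text{block }k}w_tc_i^t$ in the ideal run, with $n=n_{g(i)}$. Its hypotheses follow from Lemma~\ref{lem:fee}, since $Y_k^2\le\omega_k\sum_tw_t|c_i^t|$ and $\eta\le1/N$. By a union bound over buyers, set-aside mode is reached with probability at most $4/\Gamma$.

Apply it also with $n=1$ to the block sums of $w_t\one\{\sigma(t)=g\}(v_i^t-\E_\pi v_i)$, for a delegate $i$ of group $g$. A partial block adds at most $2\ell$. So each delegate fails to be steady with probability at most $4/(N\Gamma)$.

Round $t$ is closed by a lottery with probability at most $\kappa t$, and $\sum_t t\,w_t=\sum_s\sum_{t\ge s}w_t\le\Gamma^2$. Payments before rebates are nonnegative, and in auction mode the provisional winner pays their value with probability $1-\kappa$. So the expected payments before rebates are at least the quantity in Lemma~\ref{lem:welfare}, minus $4+\kappa\Gamma^2+\kappa\Gamma\le6$.

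It remains to bound the rebates. Lemma~\ref{lem:fee} gives $\E[A_i+S_i]\le2\ell+3\eta\Gamma\le3\ell$. The terms $\Gamma I_i$ have total expectation at most $8L/N\le4$. The constant terms of \eqref{eq:rebate} sum to
\[
O\Bigl(\sum_g\sqrt{n_g\ell\Gamma\Lambda}+N\ell\Lambda\Bigr).
\]
Since $L\le\sum_g\sqrt{n_g}\le\sqrt{LN}$, this proves (iv). \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Divide time into $T/\ell$ stretches of $\ell$ rounds, and let $q=1/(2N)$. Each buyer's value is constant on a stretch. Independently across buyers and stretches, it is $1$ with probability $q$, is $1/2$ with probability $q$, and is $0$ otherwise. Assumption~\ref{as:mix} holds with $\eta=0$. Allocating efficiently with uniform tie-breaking gives group $g$ the share $n_g/N$, which proves the last claim of the theorem.

Let $P$ be the law of bids and outcomes under truthful bidding, and let $u_i\ge0$ be buyer $i$'s expected utility. Let $D_i$ count the rounds in which $i$ bids $1/2$ and everyone else bids $0$. Let $Z_i\le D_i$ count those of them that $i$ wins. Each of the other $D_i-Z_i$ rounds loses welfare $1/2$, so
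\begin{equation}\label{eq:loss}
T\,W(0)-\text{revenue}\ \ge\ \sum_i\Bigl(u_i+\tfrac12\E_P[D_i-Z_i]\Bigr).
\end{equation}
Let $\theta=\sqrt{\ln M/(8M)}\le1$. We show that each term of the sum is at least $\theta\ell M/128$.

Consider the following deviation by $i$. In each stretch with value $1$, with probability $\theta$, bid $1/2$ throughout. Otherwise be truthful. Let $P'$ be the resulting law. Given all bids and coins, a bid of $1/2$ comes from the value $1$ with probability $\theta/(1+\theta)$. By ex post IR, the deviation earns at least $1/2$ in every round in which such a false bid wins, and at least zero in all other rounds. Bayesian truthfulness gives
\[
u_i\ \ge\ \frac{\theta}{2(1+\theta)}\,\E_{P'}Z_i\ \ge\ \frac\theta4\,\E_{P'}Z_i .
\]

Suppose that $u_i<\theta\ell M/128$. Then $\E_{P'}Z_i\le\ell M/32$, so $P'(Z_i\ge\ell M/8)\le1/4$. Under $P'$, the variable $D_i/\ell$ is binomial with mean $(1+\theta)M(1-1/N)^{N-1}\ge M/3$. Chebyshev's inequality gives $P'(D_i<\ell M/4)\le48/M\le1/4$. So the event $F=\{D_i-Z_i\ge\ell M/8\}$ has $P'(F)\ge1/2$.

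The two laws differ only in the distribution of $i$'s bids, and
\[
\E_P\bigl[(dP'/dP)^2\bigr]=(1+2q\theta^2)^{T/\ell}\le e^{2M\theta^2}=M^{1/4}.
\]
By the Cauchy--Schwarz inequality, $P(F)\ge P'(F)^2M^{-1/4}\ge M^{-1/4}/4$. Therefore
\[
\tfrac12\E_P[D_i-Z_i]\ \ge\ \ell M^{3/4}/64\ \ge\ \theta\ell M/128 .
\]
Thus \eqref{eq:loss} is at least $N\theta\ell M/128=\frac1{512}\sqrt{N\ell T\ln M}$. \qed

\subsection{Proof of Theorem \ref{thm:corr}}

The product assumption was used only in the auction case of Lemma~\ref{lem:fee}. The incentive argument also used that, given the state, a buyer's thresholds and fees do not depend on their own bids. Both new fees below have this property.

\emph{Part (i).} After the bids of round $t$, draw $\tilde v\sim\pi$, and count this sample among the coins. In auction mode set $f_i^t=(\tilde v_i-z_i(\tilde v_{-i}))^+$, where $z_i(\cdot)$ is the threshold function of the current block. This fee has mean exactly $r_i\le1/n_{g(i)}$. So Lemma~\ref{lem:fee} holds, and the rest of the proof is unchanged.

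\emph{Part (ii).} Fix one \emph{witness} in each group. In auction mode, witnesses have threshold $\infty$ and fee $0$, and they are left out when the provisional winner and the thresholds are computed. (A sole participant has threshold $0$.) They still take part in lotteries. Every other buyer $i$ has the fee $f_i^t=(b_j^t-z_i^t)^+$, where $j$ is the witness of $i$'s group.

The threshold $z_i^t$ depends on neither $b_i^t$ nor $b_j^t$, and $\pi$ is invariant under exchanging $i$ and $j$. So under $\pi$ the fee and the rent have the same mean, which is at most $1/(n_{g(i)}-1)\le2/n_{g(i)}$. Hence Lemma~\ref{lem:fee} holds. Every group still has a participant, so the fairness argument is unchanged. Lemma~\ref{lem:welfare} holds with $W^-$ in place of $W$.

To compare the benchmarks, average an optimal rule for $W(\alpha)$ over permutations within groups. Each witness then produces a $1/n_g$ fraction of their group's welfare. Give the witness's allocation to another member of the group, and average the resulting rule over the witnesses' values, conditionally on the other values. This rule keeps all shares and has welfare at least $(1-1/\min_gn_g)W(\alpha)$.

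\emph{Part (iii).} Write values as multiples of $1/3$. Let $\pi$ be uniform on $(0,1),(1,0),(2,3),(3,2)$, and let $\pi'$ be uniform on $(3,0),(2,2),(1,1),(0,3)$. Suppose that under $\pi$ the revenue is within $\varepsilon T$ of the largest welfare. Utilities are nonnegative, so the higher bidder fails to win in at most $3\varepsilon T$ rounds in expectation.

Under $\pi'$, let buyer 1 bid $1,3,0,2$ when their value is $3,2,1,0$, respectively. The bid profiles are then $(1,0),(3,2),(0,1),(2,3)$, so they have law $\pi$. On these profiles, buyer 1's value minus bid is $\frac23,-\frac13,\frac13,-\frac23$. If the higher bidder always won, the mean of $x_1^t(v_1^t-b_1^t)$ would be $\frac14(\frac23-\frac13)=\frac1{12}$. Each exceptional round changes this quantity by at most $\frac23$.

By ex post IR, the deviation therefore earns at least $T/12-2\varepsilon T$. Truthful bidding earns at least as much, so the seller loses at least this amount under $\pi'$. Finally, $\max\{\varepsilon,\frac1{12}-2\varepsilon\}\ge\frac1{36}$. \qed

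\subsection{Proof of Theorem \ref{thm:price}}

The chains converge geometrically, so Assumptions~\ref{as:mix} and~\ref{as:sym} hold with $\ell=O(\log\Gamma)$. For large $\Gamma$ we also have $\sum_ga_g\le1$.

\emph{Upper bound.} Let $i$ be alone in group $g$, and suppose that $i$ always bids $0$. Then $i$ pays nothing, by ex post IR, and receives goods of total weight at least $\alpha_g\Gamma$, by fairness. The allocation depends only on the other buyers' values and the coins, so it is independent of $i$'s values. The deviation therefore earns at least $\alpha_gm_g\Gamma-\eta\Gamma-\ell$, and so does truthful bidding.

All other buyers have nonnegative utility, and the welfare is at most $\Gamma W(\alpha)+\ell+1$ by Proposition~\ref{prop:static}. Revenue is welfare minus total utility, which gives the upper bound in \eqref{eq:limit}. It also shows that, along a sequence attaining the limit, every one of these bounds is tight up to $o(\Gamma)$. This is the claim about utilities.

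\emph{Lower bound.} Use the mechanism of Theorem~\ref{thm:corr}(i), with the following changes for each buyer $i$ who is alone in a group $g$. This buyer is the only delegate, and we set $I_i=0$. In set-aside rounds with $\sigma(t)=g$, they are the provisional winner, with threshold $0$ and fee $0$. For each round in auction mode with $\sigma(t)=g$, their rebate is increased by $(1-\kappa)w_tm_g$. This amount is not entered in $A_i$.

Fairness is unaffected. Ex post IR holds because $S_i\ge0$. Under the conditioning of Lemma~\ref{lem:fee}, buyer $i$'s expected credit, including the new amount $m_g$ where it applies, is within $3\eta$ of $m_g\one\{\sigma(t)=g\}$ in both live modes. This number does not depend on the state. So the expected credits in two different states again differ by at most $6\eta$, and the proof of EPIC is unchanged.

The bound on $i$'s expected rebate increases by $m_g\sum_{t:\sigma(t)=g}w_t$. The $L+1$ rates of the schedule sum to one, and by Lemma~\ref{lem:queue} each of the other $L$ queues falls short by at most $2(L+1)$. Hence
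\[
\sum_{t:\,\sigma(t)=g}w_t\ \le\ a_g\Gamma+2L(L+1)=\alpha_g\Gamma+o(\Gamma).
\]
All other losses are $o(\Gamma)$, as in Theorem~\ref{thm:main}. This proves \eqref{eq:limit}. \qed

\end{document}
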